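# A short proof of symplectic duality for topological recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin that expresses topological recursion on the curve $(Xe^{-\psi(y)},y)$ through topological recursion on $(X,y)$. The proof realizes the duality by a differential operator with constant coefficients that fixes the Cauchy kernel. We also determine exactly which general position assumption the theorem needs.

## 1. Introduction

Symplectic duality, introduced in [BDKS25], replaces the function $X$ of a spectral curve by $w=Xe^{-\psi(y)}$. The main result of [ABDKS24a], Theorem 1.6 there, is an explicit formula relating the two topological recursions. It was used to prove topological recursion for generalized fully simple maps. In this paper we prove it by elementary means.

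We know of two earlier proofs. The original one takes the formula from a Fock space computation [BDKS23], passes through mixed $(m,n)$-point functions as in [ABDKS22], and adapts pole cancellations from [BDKS20]. The second one [ABDKS24b] factors the duality through two $x$–$y$ swaps. It rests on the swap theorem [ABDKS22], revisited in [ABDKS24c], and on its extension to logarithmic topological recursion [ABDKS23b].

We use none of these results. We encode the differentials in functions $\Omega_n(a;b)$ that are characterized by antisymmetry and one residue condition. The duality acts on them by a constant coefficient operator that visibly preserves both properties. This gives at once the regularity on diagonals, the group law, and a formula for the quadratic loop expression. Three short local computations then finish the proof.

Several ingredients come from earlier work:

- The functions $\Omega_n$ appear in [ABDKS23a], where the swap acts on them by Gaussian integrals. Our operator is an analogue of the diagonal Fock space operator of [BDKS23], where Lagrange inversion is also used.
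- Lemma 2.2 is a form of the boson–fermion correspondence [MJD00], proved by the cancellation property of supersymmetric polynomials [Ste85].
- The group law was first proved in [ABDKS24b], and the series (3.1) come from [ABDKS23b].
- Lemma 3.1 condenses an induction from [ABDKS22, ABDKS24a]. Lemma 3.5 is modelled on a degree count in [ABDKS24c].

### 1.1. Topological recursion

Fix a compact Riemann surface $\Sigma$ with $\mathfrak A$-cycles and the normalized Bergman kernel $B$. Put $x=\log X$, and let $dx\not\equiv0$ and $y$ be meromorphic. We call $(\Sigma,X,y,B)$ a *spectral curve* if all zeros of $dx$ are simple and $y$ is a local coordinate at each of them. Critical points always mean zeros of $d\log X$.

A *system* for $(x,y)$ is a family of symmetric meromorphic differentials $\omega^{(g)}_n$, $g\ge0$, $n\ge1$, with $\omega^{(0)}_1=y\,dx$ and $\omega^{(0)}_2=B$. The *level* of $\omega^{(g)}_n$ is $2g-2+n$, and differentials of positive level are *stable*. We require that these have poles only along divisors $z_i=p$, with $p$ in a finite set. The system is *regular at $p$* if no stable differential has a pole along $z_1=p$. Put
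$$W_n=\sum_{g\ge0}\hbar^{2g-2+n}\frac{\omega^{(g)}_n}{dx_1\cdots dx_n},\qquad \tilde W_n=W_n-\frac{\delta_{n,2}}{(x_1-x_2)^2},$$
$$Q_n=\tilde W_{n+1}(z_1,z_1,z_2,\dots,z_n)+\sum_{I\sqcup J=\{2,\dots,n\}}W_{|I|+1}(z_1,z_I)\,W_{|J|+1}(z_1,z_J).$$
Statements about series in $\hbar$ are meant coefficientwise. In local statements about $z_1$, the other points are general.

Let $p$ be a simple zero of $dx$ with deck transformation $\sigma$. Let $\Xi$ be the space of meromorphic germs $f$ at $p$ such that $f+\sigma^*f$ is holomorphic. It contains the germs with at most a simple pole and is preserved by $\partial_x$. The *linear and quadratic loop equations* at $p$ say that all $W_n$ and $Q_n$ lie in $\Xi$ as functions of $z_1$.

**Definition 1.1.** A system is *admissible at $p$* if either $dx(p)=0$ and the loop equations hold at $p$, or $p$ is not a zero of $dx$ and the system is regular at $p$.

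We use topological recursion [EO07] in the following form [BS17]. On a spectral curve it produces the unique system that is admissible at every point and whose stable differentials have zero $\mathfrak A$-periods. Regularity away from the zeros of $dx$, together with the vanishing of these periods, is the *projection property*.

**Lemma 1.2.** *If two systems on a spectral curve are admissible at $p$ and agree below level $\chi>0$, then their differentials of level $\chi$ differ by forms holomorphic at $p$.*

*Proof.* Only the case $dx(p)=0$ needs an argument. Let $f\,dx$ be the difference, as a form in $z_1$. The linear equation gives $f\in\Xi$, and the quadratic one gives $yf\in\Xi$. Hence $(y-\sigma^*y)f$ is holomorphic. Since $y-\sigma^*y$ has a simple zero, $f\,dx$ is holomorphic. ∎

### 1.2. Symplectic duality

Put $\mathcal S(u)=(e^{u/2}-e^{-u/2})/u$.

**Theorem 1.3.** *Let $P$ be a polynomial and $R$ a rational function whose zeros and poles in $\mathbb C$ are simple. Put*
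$$\psi=P+\log R,\qquad \hat\psi=\mathcal S(\hbar\partial_\theta)P+\log R,\qquad w=Xe^{-\psi(y)}.$$
*Suppose that $(\Sigma,X,y,B)$ and $(\Sigma,w,y,B)$ are spectral curves. Let $\omega$ be produced by topological recursion on the first one, and define $\omega^\dagger$ by formula (1.3) below with $\varphi=\mathcal S(\hbar\partial_\theta)^{-1}\hat\psi$.*

1. *The differentials $\omega^{\dagger(g)}_n$ are meromorphic and involve only differentials of $\omega$ of level at most $2g-2+n$. They satisfy the initial conditions and the loop equations for $(\Sigma,w,y,B)$.*
2. *They satisfy the projection property, and so are produced by topological recursion on $(\Sigma,w,y,B)$, if and only if the following holds.*

> $(*)$ *Whenever $c=y(p)$ is finite and $R$ has order $\epsilon=\pm1$ at $c$, each of $X^{\epsilon}$ and $w^{-\epsilon}$ is holomorphic at $p$ and has at most a simple zero there.*

**Remark 1.4.** Condition $(*)$ concerns finitely many points. It holds, for instance, if $d\log X$ is holomorphic and $dy\ne0$ at each of them. It is not listed in [ABDKS24a], but it has to be read as part of the generality condition there: Example 4.1 satisfies all the listed hypotheses and violates the projection property. Thus Theorem 1.3 proves the theorem of [ABDKS24a] in every case in which it is true.

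**Remark 1.5.** We do not need the enumerative-type condition of [ABDKS24a], the simplicity of the zeros of $P$, or the disjointness of the two sets of critical points. Extensions of the original theorem are also proved in [ABDKS24b].

We now state the formula. Let $\omega$ be any system, and let $\varphi=\sum_{l\ge0}\hbar^{2l}\varphi_l(\theta)$, with $\varphi_0=\psi$, be any series such that $\psi',\varphi_1,\varphi_2,\dots$ are rational. Put $x^\dagger=x-\psi(y)$ and assume $dx^\dagger\not\equiv0$. With $a_i=x_i+\hbar u_i/2$ and $b_i=x_i-\hbar u_i/2$, define
$$\mathbb W_n=\prod_{i=1}^n\frac{e^{u_i(\mathcal S(\hbar u_i\partial_{x_i})-1)y_i}}{\hbar u_i}\;\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\prod_{e\in E(\Gamma)}\int_{b_{e(1)}}^{a_{e(1)}}\!\!\cdots\int_{b_{e(|e|)}}^{a_{e(|e|)}}W_{|e|}.\tag{1.1}$$
Here $\Gamma$ runs over connected graphs with $n$ labeled vertices and multiedges $e$ with $|e|\ge1$ legs, attached to the vertices $e(1),\dots,e(|e|)$. We replace $W_1$ by $W_1-y/\hbar$. On *loops*, that is, when $|e|=2$ and $e(1)=e(2)$, we replace $W_2$ by $\tilde W_2$. Each integral is expanded as $\int_b^af\,dx=\hbar u\,\mathcal S(\hbar u\partial_x)f$. Every $\hbar$-coefficient of $\mathbb W_n-\delta_{n,1}/(\hbar u_1)$ is then polynomial in the $u_i$.

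Put
$$G(v,\theta)=e^{v\mathcal S(\hbar v\partial_\theta)\varphi(\theta)},\qquad L(v,\theta)=e^{-v\psi(\theta)}G(v,\theta)=1+O(\hbar^2).$$
For $j=0,1$ define
$$\begin{aligned}U^{[j]}f&=\sum_{k,r\ge0}\partial_{x^\dagger}^k[v^k]\,\frac{dx}{dx^\dagger}\,\Big((\partial_\theta+v\psi')^r\,\theta^jL\Big)\Big|_{\theta=y}\,[u^r]f,\\ E^{[j]}&=\frac{y^{j+1}}{j+1}+\sum_{k\ge0}\partial_{x^\dagger}^k[v^{k+1}]\,y^jL(v,y)\,\partial_{x^\dagger}y.\end{aligned}\tag{1.2}$$
We omit the superscript when $j=0$. The dual differentials $\omega^\dagger=\mathsf T_\varphi\omega$ are given by
$$W^\dagger_n=\sum_{g\ge0}\hbar^{2g-2+n}\frac{\omega^{\dagger(g)}_n}{dx^\dagger_1\cdots dx^\dagger_n}=U_1\cdots U_n\mathbb W_n+\delta_{n,1}\hbar^{-1}E,\tag{1.3}$$
where $U_i$ acts on $(z_i,u_i)$.

This is formula (1.13) of [ABDKS24a] in different notation. There the one-leg multiedges are summed into an exponential, and powers of $\hbar$ are counted by the Betti number. Also, loops are regularized there by $X_1X_2/(X_1-X_2)^2$. This is compensated by an extra vertex factor $1/\mathcal S(\hbar u)$, because
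$$\frac12\int_b^a\!\!\int_b^a\Big(\frac{e^{x+x'}}{(e^x-e^{x'})^2}-\frac1{(x-x')^2}\Big)dx\,dx'=-\log\mathcal S(a-b).$$

### 1.3. Organization of the paper

Section 2 establishes the algebraic properties of $\mathsf T_\varphi$. Section 3 proves the loop equations and, under $(*)$, the projection property. Section 4 shows that $(*)$ is necessary; nothing else depends on it.

## 2. Expansion and the fermionic $n$-point functions

### 2.1. Leading terms

**Lemma 2.1.** *We have $\omega^{\dagger(0)}_1=y\,dx^\dagger$ and $\omega^{\dagger(0)}_2=B$. For stable $(g,n)$, the difference $\omega^{\dagger(g)}_n-\omega^{(g)}_n$ involves only differentials of lower level.*

*Proof.* A graph with $\ell$ legs whose multiedges carry differentials of levels $\chi_e\ge0$ contributes to (1.1) in order at least $\hbar^{\ell-n+\sum\chi_e}$. If it has a multiedge, then $\ell\ge n$, with equality only for a single multiedge meeting every vertex once. The leading term of that graph is $\omega^{(g)}_n/\prod dx_i$. It does not depend on $u$, so to leading order $U_i$ multiplies it by $dx_i/dx_i^\dagger$. Finally, the graph without multiedges contributes $O(\hbar)$ to (1.3), and $E=y+O(\hbar^2)$. ∎

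### 2.2. Fermionic $n$-point functions

Let $t$ be a formal parameter and $K=\mathbb C((\hbar))[[t]]$. A *formal system* is a sequence of symmetric series $\tilde W_m\in K[[x_1,\dots,x_m]]$, $m\ge1$. It defines $W_m$ and $Q_m$ as in Section 1.1. For the chain $\gamma=\sum_{i=1}^n[b_i,a_i]$ put
$$\Omega_n(a;b)=C_n\,\exp\sum_{m\ge1}\frac1{m!}\int_\gamma\!\cdots\!\int_\gamma\tilde W_m,\qquad C_n=\det\Big(\frac1{a_i-b_j}\Big)_{i,j=1}^n.\tag{2.1}$$
We regard $\Omega_n$ as a series in $t$ with coefficients in $\mathbb C((\hbar))[[a,b]][(a_i-b_j)^{-1}]$.

**Lemma 2.2.** *Formula (2.1) is a bijection between formal systems and sequences $\Omega_0=1,\Omega_1,\Omega_2,\dots$ of such series with the following properties:*

- (F1) *$\Omega_n$ is antisymmetric in the $a_i$ and in the $b_i$;*
- (F2) *$\Omega_n-\Omega_{n-1}/(a_n-b_n)$ has no pole along $a_n=b_n$.*

*Proof.* The determinants $C_n$ satisfy (F1) and (F2). By Cauchy's formula, $C_n$ is, up to sign, the product of the two Vandermonde determinants divided by $\prod_{i,j}(a_i-b_j)$. Hence (F1) and (F2) say exactly that $\tau_n=\Omega_n/C_n$ is a power series, symmetric in $a$ and in $b$, with $\tau_n|_{a_n=b_n}=\tau_{n-1}$.

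In each degree, such a sequence defines a symmetric function of two infinite alphabets. This is a polynomial in the independent generators $p_k=\sum_i(a_i^k-b_i^k)$ and $q_k=\sum_ib_i^k$. Adjoining the same variables to both alphabets changes neither its value nor the $p_k$, while it shifts any finite number of the $q_k$ arbitrarily. So the polynomial does not depend on the $q_k$.

Thus the sequences $(\tau_n)$ correspond bijectively to series in the $p_k$ with constant term $1$. Since $p_k/k=\int_\gamma x^{k-1}dx$, the logarithm of such a series has the form of the exponent in (2.1) for a unique formal system. ∎

Define the connected parts $\Omega^\circ_n$ by writing $\Omega_n$ as the sum, over set partitions of $\{1,\dots,n\}$, of the products of $\Omega^\circ$ over the blocks. Substitute $a_i,b_i=x_i\pm\hbar u_i/2$ and expand in $u$. Cauchy's formula then reads
$$C_n=\prod_i\frac1{\hbar u_i}\prod_{i<j}\exp\int_{b_i}^{a_i}\!\!\int_{b_j}^{a_j}\frac{dx\,dx'}{(x-x')^2}.$$
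Expanding the exponentials shows that $\Omega^\circ_n$ is the sum over connected graphs in (1.1), with vertex factors $1/(\hbar u_i)$ and with the full $W_1$ on one-leg multiedges. In particular, for the Taylor expansion of a system,
$$\Omega_n^\circ=e^{u_1y_1+\dots+u_ny_n}\,\mathbb W_n.\tag{2.2}$$
Every leg at vertex $i$ contributes $\hbar u_i(1+O(u_i^2))$. Keeping the graphs with at most two legs at the first vertex and one leg at each other vertex, we get, for every formal system,
$$\Omega^\circ_n\big|_{u_2=\dots=u_n=0}=\frac{\delta_{n,1}}{\hbar u_1}+W_n+\frac{\hbar u_1}2\,Q_n+O(u_1^2).\tag{2.3}$$

### 2.3. The duality as a flow

**Proposition 2.3.** *For every system $\omega$ the following hold.*

1. *The family $\omega^\dagger=\mathsf T_\varphi\omega$ is a system for $(x^\dagger,y)$.*
2. *Its quadratic expressions are given by*
$$\tfrac\hbar2\,Q^\dagger_n=U^{[1]}_1U_2\cdots U_n\mathbb W_n+\delta_{n,1}\hbar^{-1}E^{[1]}.\tag{2.4}$$
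3. *We have $\mathsf T_0=\mathrm{id}$, and $\mathsf T_\eta\mathsf T_\varphi=\mathsf T_{\varphi+\eta}$ whenever both sides are defined.*

*Proof.* **Step 1: reduction.** The differentials (1.3) are symmetric and meromorphic. Apart from the diagonals, their poles lie where some $z_i$ belongs to a fixed finite set. So claim 1 amounts to the vanishing of the principal parts of the stable ones along the diagonals.

Replace $\varphi$ and $\eta$ by $t\varphi$ and $t\eta$. Each claim becomes an identity that is meromorphic in the $z_i$, rational in $t$, and regular at $t=0$. It suffices to check it on expansions at $t=0$ and $z_1=\dots=z_n=o$, where $o$ is a general point and we normalize $x(o)=0$.

After the diagonal poles are cleared, each coefficient of these expansions involves finitely many Taylor coefficients of $\varphi$ and $\eta$ at $\theta=y(o)$, $\hbar=0$. We may therefore assume that they are polynomials in $\theta$ and $\hbar^2$. We absorb $t$ in the notation, so that $\varphi$ and $\eta$ are divisible by $t$.

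**Step 2: the flow.** Let $\partial_\theta\Phi=\varphi$ and put
$$\mathcal U_i=\exp\frac{\Phi(\hbar\partial_{a_i})-\Phi(-\hbar\partial_{b_i})}\hbar .$$
The product $\mathcal U_1\cdots\mathcal U_n$ is symmetric in the $a_i$ and in the $b_i$, so it preserves (F1). The exponent of $\mathcal U_n$ is divisible by $\partial_{a_n}+\partial_{b_n}$, so $\mathcal U_n$ fixes $1/(a_n-b_n)$. Since differentiation creates no new polar divisors, (F2) is preserved too.

Let $\Omega_n$ correspond to the Taylor expansion of $\omega$ in the coordinate $x$. By Lemma 2.2, the functions $\mathcal U_1\cdots\mathcal U_n\Omega_n$ correspond to a formal system, which we denote by $W^t$. Their connected parts are $\mathcal U_1\cdots\mathcal U_n\Omega_n^\circ$, because each $\mathcal U_i$ acts on its own pair of variables. We read off $W^t_n$ and $Q^t_n$ from (2.3).

**Step 3: identification.** We have $\hbar\partial_a=\partial_u+\frac\hbar2\partial_x$ and $-\hbar\partial_b=\partial_u-\frac\hbar2\partial_x$. Hence $\mathcal U=G(\partial_x,\partial_u)$. For a polynomial $H$ we have $H(\partial_u)(e^{uy}u^r)|_{u=0}=H^{(r)}(y)$. So, for a power series $f$ in $u$,
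$$\partial_u^j\,\mathcal U(e^{uy}f)\big|_{u=0}=\sum_{k,r\ge0}\partial_x^k[v^k]\,e^{v\psi(y)}\Big((\partial_\theta+v\psi')^r\theta^jL\Big)\Big|_{\theta=y}[u^r]f.\tag{2.5}$$
Lagrange's inversion formula for $x^\dagger=x-\psi(y)$ has the two classical forms
$$\sum_{k\ge0}\frac{\partial_x^k\big(\psi(y)^kh\big)}{k!}\bigg|_{x=\xi}=\frac{dx}{dx^\dagger}\,h\,\bigg|_{x^\dagger=\xi},\qquad \Big(h+\sum_{k\ge1}\frac{\partial_x^{k-1}\big(\psi(y)^k\partial_xh\big)}{k!}\Big)\bigg|_{x=\xi}=h\big|_{x^\dagger=\xi}.$$
Differentiating the first form in $\xi$ gives, for $F$ polynomial in $v$,
$$\sum_k\partial_x^k[v^k]\,e^{v\psi(y)}F\,\Big|_{x=\xi}=\sum_k\partial_{x^\dagger}^k[v^k]\,\frac{dx}{dx^\dagger}F\,\Big|_{x^\dagger=\xi}.\tag{2.6}$$
Thus (2.5) is $U^{[j]}f$, written in the coordinate $x^\dagger$. By (2.2), this computes $W^t_n$ and $Q^t_n$ for $n\ge2$.

For $n=1$, write
$$\Omega_1^\circ=\frac1{\hbar u}+e^{uy}\Big(\mathbb W_1-\frac1{\hbar u}\Big)+\frac1\hbar\int_0^ye^{u\theta}d\theta.$$
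The first term is fixed by $\mathcal U$, and the second gives $U^{[j]}\mathbb W_1$. With $h=y^{j+1}/(j+1)$, the last integral gives
$$\sum_k\partial_x^k[v^k]\int_0^y\theta^jG\,d\theta=h+\sum_k\partial_x^k[v^{k+1}]\,G(v,y)\,\partial_xh .$$
Split $G=e^{v\psi}+e^{v\psi}(L-1)$. The second Lagrange formula for the first summand, and (2.6) for the second, turn this into $E^{[j]}$.

So $W^t_n$ and $\frac\hbar2Q^t_n$ are the expansions in $x^\dagger$ of the right-hand sides of (1.3) and (2.4). Since $W^t$ is a formal system, claims 1 and 2 follow. The computation remains valid when the input depends on $t$. Claim 3 follows because $\varphi\mapsto\mathcal U$ takes sums to products. ∎

## 3. Topological recursion

For $\alpha\in\mathbb C^*$ and $c\in\mathbb C$ put
$$\lambda_{\alpha,c}=\frac{\alpha}{\mathcal S(\hbar\partial_\theta/\alpha)}\log(\theta-c).\tag{3.1}$$
From now on $\varphi$ is a polynomial in $\theta$ plus a finite sum of such series. This class is a group, since $\lambda_{-\alpha,c}=-\lambda_{\alpha,c}$. For $l\ge1$, the coefficient $\varphi_l$ is a linear combination of functions $(\theta-c)^{-2l}$. In Theorem 1.3, up to a constant, $\varphi=P+\sum_c\lambda_{\epsilon(c),c}$, where $\epsilon(c)=\pm1$ is the order of $R$ at a zero or pole $c$.

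The arguments below are local at a point $p$. If $dx$ or $dx^\dagger$ vanishes at $p$, we assume, as on a spectral curve, that the zero is simple and $y$ is a local coordinate at $p$.

We say that $\mathsf T_\varphi$ *respects $p$* if, for every system, $\omega$ is admissible at $p$ exactly when $\mathsf T_\varphi\omega$ is. By Proposition 2.3, this property passes to inverses and compositions.

### 3.1. Loop equations

**Lemma 3.1.** *Suppose that $p$ is not a zero of $dx$, and that $\mathsf T_\varphi$ takes systems regular at $p$ to systems admissible at $p$. Then $\mathsf T_\varphi$ respects $p$.*

*Proof.* Let $\mathsf T_\varphi\omega$ be admissible, and assume inductively that $\omega$ is regular below level $\chi>0$. Obtain $\omega'$ from $\omega$ by setting all differentials of level at least $\chi$ to zero. Then $\omega'$ is regular, so $\mathsf T_\varphi\omega'$ is admissible.

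By Lemma 2.1, the systems $\mathsf T_\varphi\omega$ and $\mathsf T_\varphi\omega'$ agree below level $\chi$ and differ by $\omega^{(g)}_n$ at level $\chi$. By Lemma 1.2, this difference is holomorphic at $p$. ∎

Thus in Lemmas 3.2, 3.4 and 3.5 we only need to consider systems regular at $p$.

**Lemma 3.2.** *If $x$ is a local coordinate at $p$, $y$ is holomorphic at $p$, and $\varphi$ is holomorphic at $y(p)$, then $\mathsf T_\varphi$ respects $p$.*

*Proof.* If $\omega$ is regular at $p$, then $\mathbb W_n$ is holomorphic there in $z_1$. By (1.3) and (2.4), both $W^\dagger_n$ and $Q^\dagger_n$ are sums of a holomorphic function and terms $\partial_{x^\dagger}^k(h\,dx/dx^\dagger)$ with $h$ holomorphic.

If $dx^\dagger(p)\ne0$, these terms are holomorphic. Otherwise $h\,dx/dx^\dagger$ has at most a simple pole, so they lie in the space $\Xi$ of $x^\dagger$. ∎

### 3.2. Projection property

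**Lemma 3.3.** *If $B$ and the stable differentials of $\omega$ have zero period in $z_1$ along a cycle, then so do the stable differentials of $\omega^\dagger$.*

*Proof.* After multiplication by $dx^\dagger$, the terms with $k\ge1$ in (1.2) are differentials of meromorphic functions. The term $k=0$ of $E-y$ gives $(\varphi-\psi)(y)\,dy$, which is also exact.

The term $k=0$ of $U_1$ extracts the coefficient of $u_1^0$, that is, the graphs with one leg at the first vertex. As forms in $z_1$, these give linear combinations of the $\omega^{(h)}_m$ with $(h,m)\ne(0,1)$ and of their derivatives in the other variables. ∎

In particular, if $\omega$ is regular at $p$, the stable differentials of $\omega^\dagger$ have no residue at $p$.

**Lemma 3.4.** *Let $x$ and $y$ be local coordinates at $p$, let $c=y(p)$, and let $\varphi-\lambda_{\alpha,c}$ be holomorphic at $c$. Then $\mathsf T_\varphi$ respects $p$.*

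*Proof.* Let $\omega$ be regular at $p$. The function $\zeta=e^{-x^\dagger/\alpha}$ is a local coordinate vanishing at $p$. We must show that $\operatorname{res}_p\zeta^l\omega^{\dagger(g)}_n=0$ for all $l\ge0$ and stable $(g,n)$. Lemma 3.3 covers $l=0$.

For $l\ge1$ put $v=l/\alpha$, so that $\zeta^l=e^{-vx^\dagger}$. Integration by parts replaces $\partial_{x^\dagger}$ in (1.2) by the number $v$. Therefore
$$\operatorname{res}_p\zeta^l\,(Uf)\,dx^\dagger=\operatorname{res}_p\,e^{-vx}\sum_r\partial_\theta^rG(v,\theta)\big|_{\theta=y}\,[u^r]f\,dx,$$
$$\operatorname{res}_p\zeta^l\,(E-y)\,dx^\dagger=\frac1v\operatorname{res}_p\big(e^{-vx}G(v,y)-\zeta^l\big)\,dy.$$
Now $l\,\mathcal S(lD)/\mathcal S(D)=\sum_{i=1}^le^{(i-(l+1)/2)D}$. Taking $D=\hbar\partial_\theta/\alpha$, we see that $G(v,\theta)$ is a series holomorphic at $c$ times the polynomial
$$\prod_{i=1}^l\Big(\theta-c+\frac\hbar\alpha\Big(i-\frac{l+1}2\Big)\Big).$$
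The function $f=U_2\cdots U_n\mathbb W_n$ is holomorphic at $p$. So both right-hand sides are residues of holomorphic forms. ∎

**Lemma 3.5.** *The transformation $\mathsf T_\varphi$ respects $p$ in each of the following cases:*

- *$y$ has a pole at $p$;*
- *$y$ is holomorphic at $p$, $\varphi$ is holomorphic at $y(p)$, and $dx$ has a pole at $p$.*

*Proof.* Let $s$ be the order of the pole of $y$, with $s=0$ in the second case. Give weight $1$ to a local coordinate $z$ vanishing at $p$ and to $dz$. The weight of a sum is the least weight of its terms.

Let $\rho$ and $\rho^\dagger$ be the weights of $dx$ and $dx^\dagger$. In the first case neither form vanishes at $p$, so $\rho,\rho^\dagger\le1\le s$. In the second case $\rho=\rho^\dagger\le0$. Passing to the inverse transformation if necessary, we may assume $\rho^\dagger\le\rho\le s$. Put $\mu=s-\rho\ge0$ and $\mu^\dagger=s-\rho^\dagger\ge0$.

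Give $u=u_1$ weight $s$ and $v$ weight $-\rho^\dagger$. Give weight $0$ to $\hbar$ and to the variables of the other vertices. If $s>0$, expand functions of $\theta$ at infinity and give $\theta$ weight $-s$. If $s=0$, give weight $0$ to all functions of $\theta$ holomorphic at $y(p)$. Then $\partial_\theta$, $u\partial_x$ and $v\partial_\theta$ raise weights by at least $s$, $\mu$ and $\mu^\dagger$, respectively.

*The weight of $\mathbb W_n$.* Let $\omega$ be regular at $p$. The exponent $u(\mathcal S(\hbar u\partial_x)-1)y$ has weight at least $\mu$. So does any multiedge that carries a holomorphic form and has a leg at the first vertex, since $u\,dz/dx$ has weight $\mu+1$.

The only other multiedge at this vertex is the loop carrying $B$. Up to the contribution of a holomorphic form, it equals
$$\int_b^a\!\!\int_b^a\Big(\frac{dz\,dz'}{(z-z')^2}-\frac{dx\,dx'}{(x-x')^2}\Big)=\log\frac{(a-b)^2\,\partial_xz(a)\,\partial_xz(b)}{(z(a)-z(b))^2}.$$
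This is a series without constant term in the quantities $(\hbar u)^l\partial_x^{l+1}z/\partial_xz$, $l\ge1$. So it also has weight at least $\mu$.

Every term of $\mathbb W_n-\delta_{n,1}/(\hbar u)$ contains one of these factors, and $dx/u$ has weight $-\mu$. Hence $(\mathbb W_n-\delta_{n,1}/(\hbar u))\,dx$ has nonnegative weight.

*The effect of $U$ and $E$.* The weight of $v\psi'$ is at least $s$. This is clear for $s=0$, and for $s>0$ it follows from $\psi'(y)\,dy=dx-dx^\dagger$. The weight of $\varphi-\psi$ is also at least $s$. Therefore
$$\log L=v\,\mathcal S(\hbar v\partial_\theta)(\varphi-\psi)+v\big(\mathcal S(\hbar v\partial_\theta)-1\big)\psi$$
has weight at least $\mu^\dagger$. It follows that $(\partial_\theta+v\psi')^rL$ has at least the weight of $u^r$. Also, replacing $v$ by $\partial_{x^\dagger}$ does not lower weights.

Thus $(Uf)\,dx^\dagger$ has at least the weight of $f\,dx$. Likewise, $(E-y)\,dx^\dagger$ has at least the weight of $(L-1)\,dy/v$, which is at least $\mu^\dagger-s+\rho^\dagger=0$.

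So the stable differentials of $\omega^\dagger$ have at most simple poles at $p$. By Lemma 3.3 they have none. ∎

### 3.3. Proof of Theorem 1.3

Meromorphy, the initial conditions and the bound on levels follow from (1.3) and Lemma 2.1. The $\mathfrak A$-periods vanish by Lemma 3.3. The system $\omega$ is admissible everywhere. We show that $\omega^\dagger$ is admissible at every point $p$ at which $(*)$ is not violated.

**Case 1: $y$ has a pole at $p$.** Apply Lemma 3.5.

**Case 2: $c=y(p)$ is finite and $R(c)\ne0,\infty$.** If $dx$ has a pole, apply Lemma 3.5. If $x$ is a local coordinate, apply Lemma 3.2. If $dx(p)=0$, then $x+y$ is a local coordinate. Write $\mathsf T_\varphi=\mathsf T_{\varphi+\theta}\,\mathsf T_\theta^{-1}$, where both $\mathsf T_{\varphi+\theta}$ and $\mathsf T_\theta$ act on systems for $(x+y,y)$. Both respect $p$ by Lemma 3.2.

In the remaining cases $R$ has order $\epsilon=\pm1$ at $c$. The orders of $X^\epsilon$ and $w^{-\epsilon}$ at $p$ add up to the order $m$ of $y-c$. So $(*)$ forces $m\le2$.

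**Case 3: $m=1$.** Here $(*)$ says that $dx$ or $dx^\dagger$ is holomorphic at $p$. Passing to the inverse if necessary, assume that $dx$ is. If $dx(p)\ne0$, apply Lemma 3.4. Otherwise factor $\mathsf T_\varphi$ as in Case 2, and apply Lemma 3.4 to $\mathsf T_{\varphi+\theta}$ and Lemma 3.2 to $\mathsf T_\theta$.

**Case 4: $m=2$.** Now $X^\epsilon$ and $w^{-\epsilon}$ are local coordinates vanishing at $p$. Keep $x$ and the stable differentials of $\omega$, and replace $y$ by $y+\delta f$, where $f$ is meromorphic with a simple zero at $p$.

Fix a small disc around $p$. For small $\delta\ne0$, the double zero of $y-c$ splits into two simple zeros, one of them at $p$, and $w^{-\epsilon}$ remains a coordinate on the disc. Every point of the disc then falls under Case 2 or 3 and is not a zero of $dx^\dagger$. So the perturbed stable dual differentials are holomorphic in the disc. As $\delta\to0$ they converge uniformly on its boundary, and hence $\omega^\dagger$ is regular at $p$.

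At a zero of $dx^\dagger$ the function $y$ is a local coordinate, so Case 2 or 3 applies with no further assumption. This proves part 1. Under $(*)$, the system $\omega^\dagger$ is admissible everywhere and has zero $\mathfrak A$-periods. It is therefore the one produced by topological recursion. The converse is proved in Section 4. ∎

## 4. Necessity of the condition $(*)$

The first two stable cases of (1.3) are
$$\omega^{\dagger(0)}_3-\omega^{(0)}_3=\sum_{i=1}^3d_i\,\frac{\psi'(y_i)\prod_{j\ne i}B(z_i,z_j)}{dx_i\,dx_i^\dagger},\qquad \omega^{\dagger(1)}_1-\omega^{(1)}_1=\frac{d\Theta}{24}.$$
Here, with all functions of $\theta$ evaluated at $y$ and with $\tilde B=[\hbar^0]\tilde W_2(z,z)$,
$$\Theta=-\frac{R'}R+\frac{dx}{dx^\dagger}\big(12\,\psi'\tilde B+\psi''\partial_x^2y\big)+\partial_{x^\dagger}\Big(\frac{dx}{dx^\dagger}\,(\psi')^2\partial_x^2y+\psi''\partial_{x^\dagger}y\Big).$$

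Suppose that $(*)$ fails at $p$, and keep the notation $c,\epsilon,m,\rho,\rho^\dagger$. Neither $dx$ nor $dx^\dagger$ vanishes at $p$, since $(*)$ is automatic at such points. So $\omega$ is regular at $p$. We assume that $\omega^\dagger$ is regular too and derive a contradiction.

The form $dx-dx^\dagger$ has a simple pole with residue $\epsilon m$. Hence either $\{\rho,\rho^\dagger\}=\{0,1\}$ or $\rho=\rho^\dagger\le0$. The function under $d_1$ above has order $2-m-\rho-\rho^\dagger$ at $p$, so
$$m+\rho+\rho^\dagger\le2.$$

If $\{\rho,\rho^\dagger\}=\{0,1\}$, this gives $m=1$, and $(*)$ holds. If $\rho=\rho^\dagger<0$, then $\tilde B$ vanishes at $p$, and both $\partial_x$ and $\partial_{x^\dagger}$ raise the order of vanishing. So $(y-c)\Theta\to-\epsilon$, and $\omega^{\dagger(1)}_1$ has a pole.

There remains the case $\rho=\rho^\dagger=0$, where $m\le2$. Let $\alpha$ and $\alpha^\dagger=\alpha-\epsilon m$ be the residues of $dx$ and $dx^\dagger$. Then $\tilde B\to-1/(12\alpha^2)$, and substituting leading terms gives
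$$(y-c)\,\Theta\to-\epsilon\Big(1+\frac1{\alpha\alpha^\dagger}\Big).$$
For $m=2$ this limit vanishes only if $\alpha=-\alpha^\dagger=\epsilon$, and then $(*)$ holds.

Let $m=1$. For a general constant $\kappa$, both $x-\alpha\log(y-c)-\kappa y$ and $x^\dagger-\alpha^\dagger\log(y-c)-\kappa y$ are local coordinates at $p$. By Lemma 3.4, applied to the inverse transformations, the systems $\mathsf T_{\lambda_{\alpha,c}+\kappa\theta}\,\omega$ and $\mathsf T_{\lambda_{\alpha^\dagger,c}+\kappa\theta}\,\omega^\dagger$ are regular at $p$. They are related by $\mathsf T_\eta$, where $\eta=\varphi+\lambda_{\alpha^\dagger,c}-\lambda_{\alpha,c}$.

The coefficient $\eta_0$ is holomorphic at $c$. If $\eta_l$ were the first coefficient with a pole at $c$, then $\eta_l(y)\,dy$ would be the only singular term in (1.3) for $(g,n)=(l,1)$. So all $\eta_l$ are holomorphic at $c$. For $l=1,2$ this gives
$$\alpha^{-1}=\epsilon+(\alpha^\dagger)^{-1},\qquad\alpha^{-3}=\epsilon+(\alpha^\dagger)^{-3}.$$
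Cubing the first equation and subtracting the second yields $3\epsilon/(\alpha\alpha^\dagger)=0$, a contradiction. This completes the proof of Theorem 1.3. ∎

**Example 4.1.** Take $\Sigma=\mathbb CP^1$, $X=ze^{2z/(1-z)}$, $y=z$, $P=\theta$ and $R=1-\theta$. Then
$$dx=\frac{1+z^2}{z(1-z)^2}\,dz,\qquad dx^\dagger=\frac{1+2z^2-z^3}{z(1-z)^2}\,dz.$$
The zeros of these forms are simple and disjoint, $X$ has a simple zero at $0$, and $dx$ has a simple pole at the only pole of $y$. So all hypotheses listed in [ABDKS24a, Theorem 1.6] hold. But $\rho=\rho^\dagger=-1$ at $z=1$, and $\omega^{\dagger(1)}_1$ has a double pole there.

## References

- **[ABDKS22]** A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *A universal formula for the $x$–$y$ swap in topological recursion*, arXiv:2212.00320.
- **[ABDKS23a]** The same authors, *KP integrability through the $x$–$y$ swap relation*, arXiv:2309.12176.
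- **[ABDKS23b]** The same authors, *Log topological recursion through the prism of $x$–$y$ swap*, arXiv:2312.16950.
- **[ABDKS24a]** The same authors, *Topological recursion, symplectic duality, and generalized fully simple maps*, J. Geom. Phys. 206 (2024), 105329; arXiv:2304.11687.
- **[ABDKS24b]** The same authors, *Symplectic duality via log topological recursion*, Commun. Number Theory Phys. 18 (2024), 795–841; arXiv:2405.10720.
- **[ABDKS24c]** The same authors, *Degenerate and irregular topological recursion*, arXiv:2408.02608.
- **[BDKS20]** B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Topological recursion for Kadomtsev–Petviashvili tau functions of hypergeometric type*, arXiv:2012.14723.
- **[BDKS23]** The same authors, *Generalised ordinary vs fully simple duality for $n$-point functions and a proof of the Borot–Garcia-Failde conjecture*, Comm. Math. Phys. 402 (2023), 665–694.
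- **[BDKS25]** The same authors, *Symplectic duality for topological recursion*, Trans. Amer. Math. Soc. 378 (2025), 1001–1054.
- **[BS17]** G. Borot, S. Shadrin, *Blobbed topological recursion: properties and applications*, Math. Proc. Cambridge Philos. Soc. 162 (2017), 39–87.
- **[EO07]** B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, Commun. Number Theory Phys. 1 (2007), 347–452.
- **[MJD00]** T. Miwa, M. Jimbo, E. Date, *Solitons*, Cambridge University Press, 2000.
- **[Ste85]** J. R. Stembridge, *A characterization of supersymmetric polynomials*, J. Algebra 95 (1985), 439–444.
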